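# Joint functional calculus for Ritt operators without R-boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohanty and Ray characterised the joint $H^\infty$ calculus of commuting Ritt operators on $L^p$ by dilations and by multiplier estimates, each combined with an R-Ritt assumption. We prove a characterisation for arbitrary commuting operators on an arbitrary Banach space, with no Ritt or R-Ritt assumption, by making the dilation and the estimates two-sided. We also remove reflexivity and cotype from their dilation theorem. Finally, we show that R-boundedness cannot be deleted from any of the original conditions on any infinite-dimensional $L^p$-space, $p\ne2$. The same construction gives operators on $L^p$ whose $H^\infty$ angle exceeds their angle of sectoriality.

## 1. Introduction

All spaces are complex, and $T=(T_1,\dots,T_d)$ is a commuting tuple of bounded operators on a Banach space $X$. An operator $V$ is *Ritt* if $\sigma(V)\subset\overline{\mathbb D}$ and $\{(\lambda-1)(\lambda-V)^{-1}:|\lambda|>1\}$ is bounded. It is *R-Ritt* if this set is R-bounded.

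The Stolz domain $B_\gamma$ is the interior of the convex hull of $1$ and $D(0,\sin\gamma)$. We say that $T$ has a *Stolz calculus* if the $T_j$ are Ritt and, for some $\gamma<\pi/2$,
$$\|f(T)\|\le C\sup_{B_\gamma^d}|f|\qquad\text{for all polynomials }f.$$
Equivalently, all subtuples have a bounded joint $H^\infty$ calculus on products of Stolz domains [ArL1, Proposition 2.5].

Let $S=(S_1,\dots,S_d)$ be the shifts on $\ell^p(\mathbb Z^d)$. For $m\in L^\infty(\mathbb T^d)$, let $\|m\|_{M_p}$ be the norm of the convolution operator $m(S)$. The tuple $T$ is *jointly $p$-polynomially bounded* if $\|f(T)\|\le C\|f\|_{M_p}$ for all polynomials $f$.

A *loose dilation* on a space $Y$ is an identity $T^n=QU^nJ$ for $n\in\mathbb N_0^d$. Here $J:X\to Y$ and $Q:Y\to X$ are bounded, and $U$ is a commuting tuple of invertible isometries of $Y$.

### Known results

**Theorem MR** (Mohanty–Ray [MR]; for $d=1$ see [ALM, AFL]). *For commuting Ritt operators on $L^p$, $1<p\ne2<\infty$, the following are equivalent.*

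1. *$T$ has a Stolz calculus.*
2. *Each $T_j$ is R-Ritt, and $T$ has a loose dilation on an $L^p$-space.*
3. *Each $T_j$ is R-Ritt, and $T$ is jointly $p$-completely polynomially bounded (the matrix version of the estimate in 4).*
4. *Each $T_j$ is R-Ritt, and $T$ is jointly $p$-polynomially bounded.*
5. *Each $T_j$ is R-Ritt, and each $I-T_j$ has a bounded $H^\infty$ calculus on some sector.*

Arrigoni and Le Merdy [ArL1] obtained dilation characterisations on $L^p$ and on UMD spaces with property $(\alpha)$; see also [Ar, ArL2]. The most recent extension I know is due to Le Merdy and Reshmi [LR]. On a UMD space, $T$ has a Stolz calculus if and only if each $T_j$ is R-Ritt and $T$ has a loose dilation with $U$ polynomially bounded. They also allow an arbitrary finite peripheral spectrum, which we do not treat.

The dilation theorems on $L^p(\Omega;X)$ in [AFL, MR, MPR] require that $X$ be reflexive and that $X$ and $X^*$ have finite cotype.

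In the negative direction, Kalton [Ka] constructed an operator on a specially designed space whose $H^\infty$ angle $\omega_{H^\infty}$ exceeds its sectoriality angle $\omega$. From it, Lancien and Le Merdy [LL] obtained a polynomially bounded Ritt operator without a Stolz calculus. Kalton, Lorist and Weis [KLW] achieved $\omega_{H^\infty}>\omega$ on a closed subspace of $L^p$. To my knowledge, no example of either kind was known on $L^p$ itself.

### New results

For $n\in\mathbb Z^d$ put $T^{|n|}=T_1^{|n_1|}\cdots T_d^{|n_d|}$. A *symmetric dilation* is an identity
$$T^{|n|}=QU^nJ\qquad\text{for all }n\in\mathbb Z^d,$$
with $Q,U,J$ as above. For $m\in L^\infty(\mathbb T^d)$ put
$$m^\natural(z)=\sum_{n\in\mathbb Z^d}\widehat m(n)z^{|n|},\qquad z\in\mathbb D^d.$$
Thus $m^\natural=m$ when $m$ is analytic.

For $0<\theta<\pi/2$ let
$$L_\theta=\Big\{z\in\mathbb D:\Big|\arg\frac{1+z}{1-z}\Big|<\theta\Big\}.$$
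This is a convex lens with vertices $\pm1$. We say that $T$ has a *lens calculus* if $\|f(T)\|\le C\sup_{L_\theta^d}|f|$ for some $\theta<\pi/2$ and all polynomials $f$.

By Lemma 2.1, a Stolz calculus is the same as a lens calculus together with $-1\notin\sigma(T_j)$ for all $j$. **For Ritt operators the two notions therefore coincide.**

**Theorem A.** *Let $T$ be any commuting tuple on any Banach space, and let $1<p<\infty$. The following are equivalent.*

- *(i) $T$ has a lens calculus.*
- *(ii) $\|m^\natural(T)\|\le C\|m\|_\infty$ for all trigonometric polynomials $m$.*
- *(iii) $\|m^\natural(T)\|\le C\|m\|_{M_p}$ for all trigonometric polynomials $m$.*
- *(iv) $T$ is jointly $p$-polynomially bounded and each $T_j$ has a lens calculus.*
- *(v) $T$ has a symmetric dilation on some Banach space with $U$ polynomially bounded.*

**Theorem B.** *Let $X$ be any Banach space and suppose that each $T_j$ has a lens calculus. Suppose that each $T_j^2$ is mean ergodic; this is automatic if $X$ contains no copy of $c_0$.*

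*Then there are a probability space $\Omega$, commuting invertible measure-preserving maps $\tau_j$ of $\Omega$, and bounded operators $J:X\to L^\infty(\Omega;X)$ and $Q:L^1(\Omega;X)\to X$ such that*
$$T^{|n|}=QU^nJ\quad(n\in\mathbb Z^d),\qquad\text{where }U_jF=F\circ\tau_j.$$
*Mean ergodicity is necessary for this conclusion.*

*If the whole tuple has a lens calculus, one can arrange in addition that, for $1\le p<\infty$, $JX$ lies in a closed subspace $Y\subset L^p(\Omega;X)$ that is invariant under all $U^n$ and satisfies $\|m(U)|_Y\|\le\|m\|_\infty$ for all trigonometric polynomials $m$.*

**Corollary C.** *For any commuting tuple on $L^p$, $1<p<\infty$, the following are equivalent.*

1. *$T$ has a lens calculus.*
2. *$T$ has a symmetric dilation on an $L^p$-space.*
3. *There is $C$ such that $\|[m_{ab}^\natural(T)]\|_{B(\ell^p_N(L^p))}\le C\|[m_{ab}(S)]\|_{B(\ell^p_N(\ell^p(\mathbb Z^d)))}$ for all $N$ and all $N\times N$ matrices of trigonometric polynomials.*
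4. *The same estimate holds for $N=1$.*
5. *Each $T_j$ has a lens calculus.*

*If $X$ is UMD, then $T$ has a symmetric dilation on a UMD space if and only if each $T_j$ has a lens calculus. It has one with $U$ polynomially bounded if and only if $T$ has a lens calculus.*

Theorem MR follows from Corollary C and its own one-variable case. The next result shows that its conditions had to be changed.

**Theorem D.** *Let $X$ be an infinite-dimensional $L^p$-space, $1<p\neq2<\infty$.*

- *(a) There is a polynomially bounded Ritt operator on $X$ that has a loose dilation on an $L^p$-space but has no Stolz calculus. Consequently, "R-Ritt" cannot be deleted from any of the conditions 2–5 of Theorem MR.*
- *(b) For every $\theta\in(0,\pi)$ there is a bounded, injective, sectorial operator $A$ on $X$, with dense range, such that $\omega(A)=0$ and $\omega_{H^\infty}(A)=\theta$.*

## 2. Preliminaries

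Let $\Pi_\theta=\{|\operatorname{Im}y|<\theta\}$ and $\Sigma_\theta=\{\lambda\neq0:|\arg\lambda|<\theta\}$. The function
$$w(z)=\log\frac{1+z}{1-z}$$
maps $\mathbb D$ onto $\Pi_{\pi/2}$ and $L_\theta$ onto $\Pi_\theta$, with inverse $y\mapsto\tanh(y/2)$. On $\mathbb D^d$ it acts coordinatewise. Computing the real part of $(1+z)/(1-z)$ gives
$$L_\theta=\{z\in\mathbb D:|1-z^2|\cos\theta<1-|z|^2\}.\tag{1}$$

Let $\mathcal A(L_\theta^d)$ be the algebra of functions that are holomorphic on $L_\theta^d$ and continuous on its closure. Polynomials are dense in it, by dilating the variable and applying Runge's theorem. A lens calculus therefore extends to a bounded homomorphism on $\mathcal A(L_\theta^d)$.

**Lemma 2.1.** *$T$ has a Stolz calculus if and only if it has a lens calculus and $-1\notin\sigma(T_j)$ for all $j$.*

*Proof.* The ratio $|1-z|/(1-|z|)$ is bounded on $B_\gamma$. By (1), $B_\gamma$ lies in some $L_\theta$, which gives one direction.

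Conversely, $1-L_\theta\subset\Sigma_\theta$. Applying the lens calculus to resolvent functions shows that $\sigma(T_j)\subset\overline{L_\theta}$ and that $I-T_j$ is sectorial of type $\theta$. Since $\sigma(T_j)\subset\mathbb D\cup\{1\}$, each $T_j$ is Ritt.

Let $\theta<\nu<\pi/2$ and $f\in H_0^\infty(\Sigma_\nu^k)$. The Cauchy integral representing $z\mapsto f(1-z_1,\dots,1-z_k)$ converges in $\mathcal A(L_\theta^k)$. Hence every subtuple of $(I-T_j)_j$ has a bounded joint $H^\infty$ calculus on sectors of angle $\nu<\pi/2$. The transfer principle of [MR] states that, for commuting Ritt operators, this is equivalent to a Stolz calculus. ∎

Parametrise the two arcs of $\mathbb T\setminus\{\pm1\}$ by $\zeta_\pm(u)=\tanh((u\pm i\pi/2)/2)$, $u\in\mathbb R$. At the point $e^{it}$ we have $u=\log|\cot(t/2)|$ and $du/dt=-1/\sin t$. Write $m_\pm=m\circ\zeta_\pm$.

**Lemma 2.2.** *For $m\in L^\infty(\mathbb T)$ and $z\in\mathbb D$,*
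$$m^\natural(z)=\frac1{2\pi}\int_{\mathbb R}\frac{m_+(u)+m_-(u)}{\cosh(w(z)-u)}\,du.\tag{2}$$
*Consequently $|m^\natural|\le\|m\|_\infty/\cos\theta$ on $L_\theta$. If $m_+(u)=m_-(u)=e^{inu}$, then $m^\natural=e^{inw}/\cosh(\pi n/2)$.*

*Proof.* Both sides of (2) are holomorphic in $z$. For real $z$, the left side is the Poisson integral of $m$. The right side is the same Poisson integral, transferred to $\Pi_{\pi/2}$ and evaluated on the middle line. This proves (2).

The consequences follow from $|\cosh y|\ge\cos\theta\,\cosh(\operatorname{Re}y)$ on $\Pi_\theta$ and from $\int e^{inu}\operatorname{sech}u\,du=\pi\operatorname{sech}(\pi n/2)$. ∎

Let $\mathfrak M$ be the class of functions $m$ on $\mathbb T$ for which $m_\pm\in C^1(\mathbb R)$ and
$$\|m\|_{\mathfrak M}=\max_\pm\Big(\|m_\pm\|_\infty+\sup_{k\in\mathbb Z}\int_k^{k+1}|m_\pm'|\Big)<\infty.$$
We use the following classical facts for $1<p<\infty$.

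**(M1)** $\|m\|_{M_p}\le C\|m\|_{\mathfrak M}$. The same estimate holds for multipliers of $\ell^p(\mathbb Z;Y)$ when $Y$ is UMD. This is the Marcinkiewicz theorem, due to Bourgain in the UMD case; see [BG]. Indeed, $\|m\|_{\mathfrak M}$ controls the variation of $m$ on the dyadic arcs at $\pm1$.

**(M2)** Suppose that $m$ is smooth where all $\sin t_j\ne0$, and that $|(\prod_{j\in\Lambda}\sin t_j\,\partial_{t_j})m|\le1$ for every $\Lambda\subset\{1,\dots,d\}$, including $\Lambda=\emptyset$. Then $\|m\|_{M_p}\le C$. This is the multiparameter Marcinkiewicz theorem [St, Chapter IV], transferred to $\mathbb Z^d$ by [Jo].

In both statements, a smooth partition of unity and the rotations $\zeta_j\mapsto-\zeta_j$ reduce matters to the usual case of one singular point in each variable.

**(Tr)** (Transference [CW].) Let $U$ be a commuting tuple of invertible isometries of $Y$, and let the $m_{ab}$ have absolutely convergent Fourier series. The norm of $[m_{ab}(U)]$ on $\ell^p_N(Y)$ is at most that of $[m_{ab}(S)\otimes I_Y]$ on $\ell^p_N(\ell^p(\mathbb Z^d;Y))$. If $Y$ is an $L^p$-space, the latter equals the norm of $[m_{ab}(S)]$, by Fubini's theorem.

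Finally, for $0<r<1$ let $m_r$ be the convolution of $m$ with the Poisson kernel of $\mathbb T^d$. It is an average of rotations of $m$, so $\|m_r\|_{M_p}\le\|m\|_{M_p}$, and the same holds for $Y$-valued multiplier norms. Its Fourier series converges absolutely. Hence (iii) of Theorem A implies
$$\|m^\natural(rT)\|\le C\|m\|_{M_p}\qquad(m\in M_p,\ 0<r<1).\tag{3}$$
In the same way, joint $p$-polynomial boundedness implies (3) for $m\in M_p\cap H^\infty(\mathbb D^d)$.

## 3. Proof of Theorem A

The first proposition is the substitute for R-boundedness.

**Proposition 3.1.** *Let $T$ be a single power bounded operator such that*
$$\|m^\natural(rT)\|\le K\|m\|_{\mathfrak M}\qquad(m\in\mathfrak M,\ 0<r<1).\tag{4}$$
*Then there are $\theta_1<\pi/2$ and $C$ such that*
$$\|e^{inw(rT)}\|\le Ce^{\theta_1|n|}\qquad(n\in\mathbb Z,\ 0<r<1).\tag{5}$$

*Proof.* Put $V_r=e^{iw(rT)}$. Let $g$ be a $2\pi$-periodic trigonometric polynomial, and apply (4) with $m_+=m_-=g$. By Lemma 2.2,
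$$\Big\|\sum_n\frac{\widehat g(n)}{\cosh(\pi n/2)}V_r^n\Big\|\le K\Big(\|g\|_\infty+\int_0^{2\pi}|g'|\Big).\tag{6}$$
Taking $g(u)=e^{\pm iu}$ shows that $V=(V_r)_{0<r<1}$ is an invertible element of the Banach algebra $\ell^\infty((0,1);B(X))$. Inequality (6) then holds with $V$ in place of $V_r$.

Let $e^{a+ib}\in\sigma(V)$, with $a,b$ real, and choose
$$g(u)=\sum_{0<|n|\le N}\Big(1-\frac{|n|}{N+1}\Big)\frac{e^{in(u-b)}}n.$$
Then $g(b)=0$ and $g'(u)=i(F_N(u-b)-1)$, where $F_N$ is the Fejér kernel. So $\int_0^{2\pi}|g'|\le4\pi$ and $\|g\|_\infty\le4\pi$. The spectral mapping theorem and (6) give
$$\sum_{n=1}^N\Big(1-\frac n{N+1}\Big)\frac{2\sinh(n|a|)}{n\cosh(\pi n/2)}\le8\pi K.$$
By monotone convergence,
$$\sum_{n\ge1}\frac{\sinh(n|a|)}{n\cosh(\pi n/2)}\le4\pi K.$$
The left side increases with $|a|$. As $|a|\uparrow\pi/2$, it tends to $\sum_n\tanh(\pi n/2)/n=\infty$. Hence $|a|\le\theta_0$ for some $\theta_0=\theta_0(K)<\pi/2$.

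Thus $V$ and $V^{-1}$ have spectral radius at most $e^{\theta_0}$, and (5) holds for any $\theta_1\in(\theta_0,\pi/2)$. ∎

The next proposition is a multivariable form of the Cowling–Doust–McIntosh–Yagi principle that imaginary powers determine the angle of an $H^\infty$ calculus [CDMY].

**Proposition 3.2.** *Suppose that each $T_j$ is power bounded and satisfies (5), and that*
$$\|(H\circ w)(rT)\|\le K\sup_{\Pi_\pi^d}|H|\qquad(H\in H^\infty(\Pi_\pi^d),\ 0<r<1).\tag{7}$$
*Then $T$ has a lens calculus on $L_\theta^d$ for every $\theta\in(\theta_1,\pi/2)$.*

*Proof.* Let $f$ be a polynomial with $|f|\le1$ on $L_\theta^d$. The function $F=f\circ w^{-1}$ is bounded and holomorphic on $\Pi_{\pi/2}^d$, and $|F|\le1$ on the closure of $\Pi_\theta^d$.

Choose $\eta\in C_c^\infty(\mathbb R^d)$ with $\sum_{n\in\mathbb Z^d}\eta(\cdot-n)=1$, and put $\chi(y)=(2\pi)^{-d}\int\eta(\xi)e^{i\xi\cdot y}d\xi$. This function is entire, and it decays rapidly in $\operatorname{Re}y$, uniformly for bounded $\operatorname{Im}y$. Define the entire functions
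$$H_n(y)=\int_{\mathbb R^d}\chi(y-v)e^{-in\cdot v}F(v)\,dv.$$
Moving the $j$-th contour to $\mathbb R-i\theta\operatorname{sgn}n_j$ gives
$$\sup_{\Pi_\pi^d}|H_n|\le Ce^{-\theta\|n\|_1},\tag{8}$$
with $C$ independent of $f$ and $n$.

By (8), $\sum_ne^{in\cdot y}H_n(y)$ converges locally uniformly on $\Pi_\theta^d$. On $\mathbb R^d$, its $n$-th term has distributional Fourier transform $\eta(\cdot-n)\widehat F$. The sum therefore equals $F$ on $\mathbb R^d$, and hence on $\Pi_\theta^d$.

By (5) and spectral mapping, each $\sigma(rT_j)$ is a compact subset of $L_\theta$. The Riesz–Dunford calculus on $L_\theta^d$ gives
$$f(rT)=\sum_{n\in\mathbb Z^d}\Big(\prod_je^{in_jw(rT_j)}\Big)(H_n\circ w)(rT).$$
By (5), (7) and (8), $\|f(rT)\|\le C\sum_ne^{(\theta_1-\theta)\|n\|_1}$. This bound is finite and independent of $f$ and $r$. Let $r\to1$. ∎

**Corollary 3.3.** *A power bounded operator satisfying (4) has a lens calculus.*

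*Proof.* For $H\in H^\infty(\Pi_\pi)$, the boundary function $m$ of $H\circ w$ has $m_\pm(u)=H(u\pm i\pi/2)$. Cauchy's estimates give $\|m\|_{\mathfrak M}\le C\sup|H|$, so (4) implies (7). Apply Propositions 3.1 and 3.2. ∎

**Proof of Theorem A.**

(i)⇒(ii). Applying Lemma 2.2 in each variable gives $\sup_{L_\theta^d}|m^\natural|\le(\cos\theta)^{-d}\|m\|_\infty$.

(ii)⇒(iii). This holds because $\|m\|_\infty\le\|m\|_{M_p}$.

(iii)⇒(iv). Taking $m$ analytic shows that $T$ is jointly $p$-polynomially bounded, and in particular power bounded. Taking $m$ to depend on one variable, (3) and (M1) give (4) for each $T_j$. Apply Corollary 3.3.

(iv)⇒(i). The lens calculus of $T_j$, applied to $z\mapsto e^{inw(rz)}$, gives (5). For $H\in H^\infty(\Pi_\pi^d)$, Cauchy's estimates, the relation $\sin t\,\partial_t=-\partial_u$ and (M2) give $\|H\circ w\|_{M_p}\le C\sup|H|$. The analytic case of (3) then yields (7). Apply Proposition 3.2.

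(ii)⇒(v). Let $Y$ be the projective tensor product of $C(\mathbb T^d)$ and $X$. Let $U_j$ be multiplication by $\zeta_j$, and put $Jx=1\otimes x$ and $Q(m\otimes x)=m^\natural(T)x$. By (ii), $Q$ extends boundedly to $Y$. This is a symmetric dilation, and $\|m(U)\|\le\|m\|_\infty$.

(v)⇒(ii). Choose $n$ such that $\zeta^nm$ is analytic. Then $\|m(U)\|=\|U^nm(U)\|\le C\|m\|_\infty$, and $m^\natural(T)=Qm(U)J$. ∎

The argument also answers a question raised in [LL, §1], where the following statement is proved for R-Ritt operators. Its hypothesis is the unconditional Ritt condition of Kalton and Portal.

**Corollary 3.4.** *Suppose that $\|\sum_{n\ge0}a_n(T^n-T^{n+1})\|\le K\sup|a_n|$ for all finite sequences $(a_n)$. Then $T$ has a Stolz calculus.*

*Proof.* The choice $a_n=1$ shows that $T$ is power bounded. The choice $a_n=(-1)^n$ and spectral mapping show that $-1\notin\sigma(T)$.

For $m\in\mathfrak M$ put
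$$s_n(m)=\sum_{|l|\le n}\widehat m(l)=\frac1{2\pi}\int_{-\pi}^\pi m(e^{it})\frac{\sin((n+\frac12)t)}{\sin(t/2)}\,dt.$$
The regions $|t|\le1/(n+1)$ and $|t|\ge1$ contribute $O(\|m\|_\infty)$. Each intermediate dyadic region $|t|\sim\delta$ contributes $O(\|m\|_{\mathfrak M}/((n+1)\delta))$, by integration by parts. Hence $|s_n(m)|\le C\|m\|_{\mathfrak M}$, and Abel summation gives the same bound for $s_n(m_r)$. Since
$$m^\natural(rT)=\lim_N\Big(\sum_{n<N}s_n(m_r)(T^n-T^{n+1})+s_N(m_r)T^N\Big),$$
(4) holds. Apply Corollary 3.3 and Lemma 2.1. ∎

## 4. Dilations on arbitrary Banach spaces

Call a countable family $(\Phi_\alpha)$ in $B(X)$ *admissible* if

- the finite sums $\sum\varepsilon_\alpha\Phi_\alpha$ with $|\varepsilon_\alpha|\le1$ are uniformly bounded, and
- $\sum_\alpha\|\Phi_\alpha x\|<\infty$ for all $x$ in a dense subspace.

In that case $\sum\varepsilon_\alpha\Phi_\alpha x$ converges for every $x$, uniformly in $(\varepsilon_\alpha)$.

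**Lemma 4.1.** *Let $(\Phi_\alpha)$ and $(\Psi_\alpha)$ be admissible, and let $\mu_\alpha$ be complex measures on $\mathbb T^d$ of norm at most $1$. There are a probability space $\Omega$, commuting invertible measure-preserving maps $\tau_j$, and bounded strongly measurable functions $\Phi,\Psi:\Omega\to B(X)$ with the following property. If $Jx=\Phi(\cdot)x$, $QF=\int\Psi F$ and $U_jF=F\circ\tau_j$, then*
$$QU^nJx=\sum_\alpha\Big(\int\zeta^nd\mu_\alpha\Big)\Psi_\alpha\Phi_\alpha x\qquad(n\in\mathbb Z^d).\tag{9}$$
*Moreover, $JX$ lies in a subspace $Y$ as in Theorem B.*

*Proof.* Write $\mu_\alpha=h_\alpha\nu_\alpha$, where $\nu_\alpha$ is a probability measure and $|h_\alpha|\le1$. Let
$$\Omega=\prod_\alpha(\mathbb T^d\times\mathbb T,\ \nu_\alpha\otimes\text{Haar}),$$
with coordinates $(\zeta_\alpha,s_\alpha)$. Let $\tau_j$ fix every $\zeta_\alpha$ and multiply $s_\alpha$ by the $j$-th coordinate of $\zeta_\alpha$. These maps commute, are invertible, and preserve the measure. Put
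$$\Phi=\sum_\alpha s_\alpha\Phi_\alpha,\qquad\Psi=\sum_\alpha\overline{s_\alpha}\,h_\alpha(\zeta_\alpha)\Psi_\alpha.$$
Both series converge strongly, with uniformly bounded partial sums. We have $U^nJx=\sum s_\alpha\zeta_\alpha^n\Phi_\alpha x$. Orthogonality of the $s_\alpha$ gives (9) for the partial sums, and dominated convergence gives it in general.

Let $Y$ be the closure in $L^p(\Omega;X)$ of the finite sums $\sum s_\alpha F_\alpha$, where the $F_\alpha$ depend only on the $\zeta$-coordinates. It contains $JX$, and $m(U)$ multiplies the $\alpha$-th term by $m(\zeta_\alpha)$.

For fixed vectors $x_\alpha$, the function $(c_\alpha)\mapsto\|\sum c_\alpha s_\alpha x_\alpha\|_{L^p(ds;X)}$ is convex, and it is constant on unimodular families. So it does not exceed that constant when all $|c_\alpha|\le1$. Integrating over the $\zeta$-coordinates gives $\|m(U)|_Y\|\le\|m\|_\infty$. ∎

In place of square functions, we use a decomposition of the kernel in (2), in the spirit of Franks and McIntosh [FM].

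**Lemma 4.2.** *Let $0<\theta<\pi/2$. For $\alpha=(k,l)\in\mathbb Z^2$ there are $\varphi_\alpha,\psi_\alpha\in\mathcal A(L_\theta)$ and measures $\mu_\alpha$ on $\mathbb T$ of norm at most $1$ such that, for $z\in L_\theta$ and $m\in C(\mathbb T)$,*
$$|\varphi_\alpha(z)|+|\psi_\alpha(z)|\le C(1+|l|)^{-2}e^{-|\operatorname{Re}w(z)-k|/2},\tag{10}$$
$$m^\natural(z)=\sum_\alpha\Big(\int m\,d\mu_\alpha\Big)\psi_\alpha(z)\varphi_\alpha(z).\tag{11}$$

*Proof.* Choose $\eta\in C_c^\infty(-1,1)$ with $\sum_k\eta(\cdot-k)=1$. For $y\in\Pi_{\pi/2}$, expand in a Fourier series on $[-1,1]$:
$$\eta(v)\operatorname{sech}(y-v)=\sum_lc_l(y)e^{i\pi lv}.$$
The $c_l$ are holomorphic. Every derivative of $\operatorname{sech}$ is $O(e^{-|\operatorname{Re}y|})$ on $\overline{\Pi_\theta}$. Four integrations by parts therefore give $|c_l(y)|\le C(1+|l|)^{-4}e^{-|\operatorname{Re}y|}$ there.

With $y=w(z)-k$, define
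$$\varphi_\alpha(z)=(1+|l|)^{-2}\operatorname{sech}(y/2),\qquad\psi_\alpha(z)=(1+|l|)^2\cosh(y/2)\,c_l(y).$$
These functions satisfy (10), so they extend continuously by $0$ to $\pm1$. Define $\mu_\alpha$ by
$$\int m\,d\mu_\alpha=\frac1{2\pi}\int_{-1}^1(m_++m_-)(k+v)\,e^{i\pi lv}\,dv.$$
Then $\|\mu_\alpha\|\le2/\pi$. Inserting $\sum_k\eta(u-k)=1$ in (2) gives (11). ∎

By (10), $\sum_\alpha(|\varphi_\alpha|+|\psi_\alpha|)$ is bounded on $L_\theta$ and converges locally uniformly. Since $1-z^2=\operatorname{sech}^2(w(z)/2)$, (10) also gives
$$\sum_\alpha\big(\|(1-z^2)\varphi_\alpha\|_{\mathcal A(L_\theta)}+\|(1-z^2)\psi_\alpha\|_{\mathcal A(L_\theta)}\big)<\infty.\tag{12}$$

**Proof of Theorem B.** Fix $\theta$ large enough for all the calculi involved.

*One operator.* For $\alpha\in\mathbb Z^2$ put $\Phi_\alpha=\varphi_\alpha(T)$ and $\Psi_\alpha=\psi_\alpha(T)$. By (11) and (12),
$$T^{|n|}(I-T^2)=\sum_{\alpha\in\mathbb Z^2}\Big(\int\zeta^nd\mu_\alpha\Big)\Psi_\alpha\Phi_\alpha(I-T^2),\tag{13}$$
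with absolute convergence in norm.

Let $P$ be the mean ergodic projection of $T^2$. Then $P_\pm=\frac12(I\pm T)P$ are projections onto $\ker(I\mp T)$, and the ranges of $P_+$, $P_-$ and $I-T^2$ span a dense subspace. Add two indices $\pm$, with $\Phi_\pm=\Psi_\pm=P_\pm$ and $\mu_\pm=\delta_{\pm1}$.

We have $P_+P_-=0$ and $P_\pm(I-T^2)=0$. For $\alpha\in\mathbb Z^2$ we also have $\Phi_\alpha P_\pm=\Psi_\alpha P_\pm=0$, because $\varphi_\alpha$ and $\psi_\alpha$ vanish at $\pm1$. By (10), (12) and the lens calculus, both families are admissible. The right side of (9) equals $T^{|n|}x$ on each of the three ranges, by (13) in the last case. So Lemma 4.1 gives the dilation.

*Several operators with separate calculi.* As in [MR, ArL1], we combine the one-variable dilations using commutativity. For each $j$ we have
$$T_j^{|n|}x=\int_{\Omega_j}\Psi^{(j)}(\omega)\Phi^{(j)}(\tau_j^n\omega)x\,d\omega.$$
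The values of $\Phi^{(j)}$ and $\Psi^{(j)}$ lie in the strong closure of the polynomials in $T_j$, so they all commute. On $\Omega=\prod_j\Omega_j$ take $\Phi=\prod_j\Phi^{(j)}(\omega_j)$ and $\Psi=\prod_j\Psi^{(j)}(\omega_j)$, with $\tau_j$ acting on the $j$-th factor. Fubini's theorem gives $QU^nJ=T^{|n|}$.

*A tuple with a joint calculus.* For $\alpha\in(\mathbb Z^2\cup\{+,-\})^d$ put
$$\Phi_\alpha=\prod_j\Phi^{(j)}_{\alpha_j},\qquad\Psi_\alpha=\prod_j\Psi^{(j)}_{\alpha_j},\qquad\mu_\alpha=\bigotimes_j\mu_{\alpha_j}.$$
Split a finite sum $\sum\varepsilon_\alpha\Phi_\alpha$ into $3^d$ parts, according to whether each $\alpha_j$ is $+$, is $-$, or lies in $\mathbb Z^2$. Each part is a fixed product of projections times an operator $f(T)$, where $\|f\|_{\mathcal A(L_\theta^d)}\le C$ by (10). These sums are therefore uniformly bounded.

The vectors $x=R_1\cdots R_dy$ with $R_j\in\{P_+^{(j)},P_-^{(j)},I-T_j^2\}$ span a dense subspace, and for them $\sum\|\Phi_\alpha x\|<\infty$ by (12). So $(\Phi_\alpha)$ is admissible, and likewise $(\Psi_\alpha)$. On these vectors the series in (9) factorises and equals $T^{|n|}x$. Lemma 4.1 gives the dilation and the subspace $Y$.

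*Mean ergodicity is necessary.* The Cesàro means of $U_j^2$ converge on $L^1(\Omega)\otimes X$, and hence on $L^1(\Omega;X)$. Composing with $Q$ and $J$ shows that those of $T_j^2$ converge strongly.

*It is automatic if $X\not\supset c_0$.* Take $d=1$ and $x\in X$. By (10), the series $\sum_{\alpha\in\mathbb Z^2}\mu_\alpha(\mathbb T)\Psi_\alpha\Phi_\alpha x$ is weakly unconditionally Cauchy. By the Bessaga–Pełczyński theorem it converges, say to $x'$.

Each $\varphi_\alpha$ vanishes at $\pm1$, so it is a uniform limit of polynomial multiples of $1-z^2$. Hence $x'\in\overline{\operatorname{Ran}}(I-T^2)$. By (13) with $n=0$, $x-x'\in\ker(I-T^2)$. Thus $X=\ker(I-T^2)+\overline{\operatorname{Ran}}(I-T^2)$, and the power bounded operator $T^2$ is mean ergodic. ∎

**Proof of Corollary C.** The implications 1⇒5 and 3⇒4 are trivial. Theorem B gives 5⇒2, because $L^p(\Omega;L^p)$ is an $L^p$-space. The implication 2⇒3 is (Tr), and 4⇒1 is Theorem A.

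If $X$ is UMD, it contains no copy of $c_0$, and closed subspaces of $L^2(\Omega;X)$ are UMD. So Theorem B gives both dilations.

Conversely, suppose that $T$ has a symmetric dilation on a UMD space. By (Tr) and (M1),
$$\|m^\natural(rT_j)\|=\|Qm_r(U_j)J\|\le C\|m\|_{\mathfrak M}.$$
By Corollary 3.3, each $T_j$ has a lens calculus. If $U$ is polynomially bounded, Theorem A gives the joint calculus. ∎

## 5. Proof of Theorem D

All the properties in Theorem D pass to adjoints, so we assume $p>2$. As in [Ka], we use two norms with different spectral behaviour and detect the larger angle by imaginary powers. The new point is that this can be done on a *complemented* subspace of $L^p$.

### The space

On $\mathbb C^M$, with coordinates $0\le n<M$, put
$$\|h\|_E=\Big(\sum_n(n!\,|h_n|)^p\Big)^{1/p}.$$
Let $N$ be the nilpotent backward shift, $(Nh)_n=h_{n+1}$. Since $\sum1/n!=e$ and $n!\,l!\le(n+l)!$,
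$$\|h\|_2\le e\|h\|_E,\qquad\|N\|_{2\to2}\le1,\qquad\|N^l\|_{E\to E}\le1/l!.\tag{14}$$
Let $Z_M=(\mathbb C^M)^M$, with norm
$$\|(x_k)_{k=1}^M\|=\max\Big\{\Big(\sum_k\|x_k\|_2^2\Big)^{1/2},\ \Big(\sum_k\|x_k\|_E^p\Big)^{1/p}\Big\},$$
and let $Z=(\bigoplus_{M\ge1}Z_M)_{\ell^p}$.

We use Rosenthal's theorem [Ro]: for $p>2$ and weights $0<a_i\le1$, the sequence space with norm $\max\{\|y\|_p,\|(a_iy_i)\|_2\}$ is isomorphic to a complemented subspace of $L^p(0,1)$, with constants depending only on $p$. The substitution $y_{k,n}=n!\,x_{k,n}$ shows that $Z_M$ is such a space.

Every finite-dimensional subspace of $L^p$ lies in a subspace that is $2$-isomorphic to some $\ell^p_l$. So the $Z_M$ embed uniformly as uniformly complemented subspaces of spaces $\ell^p_l$. It follows that $Z$ is isomorphic to a complemented subspace of $\ell^p$.

Since $X$ contains a complemented copy of $\ell^p$, we may write $X\cong Z\oplus Z'$. It is enough to construct the operators on $Z$ and extend them by the identity on $Z'$. A dilation by a measure-preserving map on $L^p(\Omega;Z)$ then extends to the $L^p$-space $L^p(\Omega;X)$: embed $Z'$ as the constant functions and map back by the expectation.

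### Three estimates

Let $g=(g_k)_{k\ge1}$ be a sequence of functions holomorphic near $0$. On each $Z_M$ define
$$[g_k]\,x=(g_k(N)x_k)_{k=1}^M.$$
The map $g\mapsto[g_k]$ is linear and multiplicative. When these operators are bounded uniformly in $M$, they define an operator on $Z$.

**Lemma 5.1.**

- *(a) $\|[g_k]\|\le e\sup_k\|g_k\|_{H^\infty(\mathbb D)}$.*
- *(b) Let $0<r\le1$. Suppose that all the $g_k$ are holomorphic and bounded by $1$ on $r\mathbb D$, and that all but at most $L$ of them are holomorphic and bounded by $1$ on $\mathbb D$. Then $\|[g_k]\|\le(1+eL)e^{1/r}$.*
- *(c) If $g_k=g\in H^\infty(\mathbb D)$ for all $k$, then $\|[g_k]\|\ge\|g\|_{H^\infty(\mathbb D)}$.*

*Proof.* In (b), Cauchy's estimates and (14) give
$$\|g_k(N)\|_{E\to E}\le\sum_l\frac{r^{-l}}{l!}=e^{1/r}.$$
This controls the $\ell^p(E)$ part of the norm. For the non-exceptional $k$, von Neumann's inequality gives $\|g_k(N)x_k\|_2\le\|x_k\|_2$. For each exceptional $k$,
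$$\|g_k(N)x_k\|_2\le e\|g_k(N)x_k\|_E\le e^{1+1/r}\|x\|.$$
This proves (b). Part (a) is the case $r=1$, $L=0$.

For (c), fix a finitely supported $h$ and let $x=(h,\dots,h)\in Z_M$. Since $p>2$, we have $\|x\|=M^{1/2}\|h\|_2$ for large $M$. Hence $\|[g_k]\|\ge\|g(N)h\|_2/\|h\|_2$. The supremum over $h$ is the norm of the operator $h\mapsto(\sum_l\widehat g(l)h_{n+l})_n$ on $\ell^2(\mathbb N_0)$. For $z\in\mathbb D$, this operator has the eigenvector $(z^n)_n$ with eigenvalue $g(z)$. ∎

### Proof of Theorem D(b)

Let $a_k(z)=e^{-k-\theta z}$ and $A=[a_k]$. This operator is bounded by Lemma 5.1(a). It is invertible on each $Z_M$, so it is injective and has dense range.

*The sectoriality angle is $0$.* Let $0<\varepsilon<\theta$ and $|\arg\lambda|\ge\varepsilon$, and put $g_k=\lambda/(\lambda-a_k)$. On the disc of radius $r=\varepsilon/(2\theta)$ we have $|\arg a_k|\le\varepsilon/2$, so $|g_k|\le1/\sin(\varepsilon/2)$.

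If $|k+\log|\lambda||>\theta+1$, then $|a_k/\lambda|\notin[1/e,e]$ on $\mathbb D$, and so $|g_k|\le2$ on $\mathbb D$. At most $2\theta+3$ indices fail this condition. By Lemma 5.1(b), $\lambda(\lambda-A)^{-1}=[g_k]$ is bounded uniformly in $\lambda$. Hence $\omega(A)=0$.

*The $H^\infty$ angle is $\theta$.* For $f\in H_0^\infty(\Sigma_\nu)$, we have $f(A)=[f\circ a_k]$ on each $Z_M$. If $\nu>\theta$, then $a_k(\mathbb D)\subset\Sigma_\nu$, and Lemma 5.1(a) gives a bounded $H^\infty(\Sigma_\nu)$ calculus.

Conversely, suppose that $A$ has a bounded $H^\infty(\Sigma_\nu)$ calculus. For $n\in\mathbb N$, apply it to $\lambda^{2\pi in}\lambda^\delta(1+\lambda)^{-2\delta}$ and let $\delta\downarrow0$ on each $Z_M$. This gives $\|[a_k^{2\pi in}]\|\le Ce^{2\pi n\nu}$.

The function $a_k(z)^{2\pi in}=e^{-2\pi in\theta z}$ does not depend on $k$. Lemma 5.1(c) therefore gives $e^{2\pi n\theta}\le Ce^{2\pi n\nu}$ for all $n$. Thus $\nu\ge\theta$. ∎

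### Proof of Theorem D(a)

Let $b=\tanh(w/4)$. It maps $\mathbb D$ conformally onto $L_{\pi/4}$, with $b(0)=0$. Put $\rho(z)=w(ib(z))$. The closure of $iL_{\pi/4}$ meets $\mathbb T$ only at $\pm i$, and $w(i)=i\pi/2$. Hence
$$\rho\text{ is bounded on }\mathbb D,\qquad\rho(0)=0,\qquad|\operatorname{Im}\rho|<\pi/2,\qquad\sup\operatorname{Im}\rho=\pi/2.$$
For $k\ge1$, the map $q_k(z)=\tanh((k+w(iz))/2)$ is a Möbius automorphism of $\mathbb D$. Define
$$t_k=q_k\circ b=\tanh\frac{k+\rho}2,\qquad T=[t_k].$$

*Polynomial boundedness.* Since $t_k(\mathbb D)\subset\mathbb D$, Lemma 5.1(a) gives $\|f(T)\|\le e\sup_{\mathbb D}|f|$.

*The Ritt condition.* Let $|\lambda|>1$ and $g_k=(\lambda-1)/(\lambda-t_k)$. Fix $r$ such that $|\rho|<\pi/4$ on $r\mathbb D$. Then $t_k(r\mathbb D)\subset L_{\pi/4}\cap\{\operatorname{Re}z>0\}$. On that set, (1) gives $|1-z|\le3(1-|z|)$. Hence $|g_k|\le4$ on $r\mathbb D$.

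We have $1-t_k=2/(1+e^{k+\rho})$, where $\rho$ is bounded and $\operatorname{Re}e^{k+\rho}>0$. So there is $c$ such that
$$c^{-1}e^{-k}\le|1-t_k|\le ce^{-k}\quad\text{on }\mathbb D.$$
Apart from at most $L$ indices, with $L$ independent of $\lambda$, the ratio $|1-t_k|/|\lambda-1|$ therefore avoids $[1/2,2]$ on all of $\mathbb D$. For these non-exceptional $k$ we have $|g_k|\le2$ on $\mathbb D$. By Lemma 5.1(b), $(\lambda-1)(\lambda-T)^{-1}=[g_k]$ is uniformly bounded. So $T$ is Ritt.

*There is no Stolz calculus.* Otherwise, by Lemma 2.1, $T$ has a lens calculus of some angle $\theta<\pi/2$. For $n\in\mathbb N$, apply it to $z\mapsto e^{-2\pi inw(sz)}$ and let $s\uparrow1$ on each $Z_M$. Since $w\circ t_k=k+\rho$, we obtain
$$\|[e^{-2\pi in\rho}]\|\le Ce^{2\pi n\theta}.$$
By Lemma 5.1(c), the left side is at least $e^{\pi^2n}$. This is impossible for large $n$.

*The loose dilation.* Take $\varphi_\alpha,\psi_\alpha,\mu_\alpha$ from Lemma 4.2 with $\theta=\pi/4$. Let $\mu_{k,\alpha}$ be the image of $\mu_\alpha$ under $q_k:\mathbb T\to\mathbb T$. For $n\ge0$ the function $q_k^n$ is analytic, so $(q_k^n)^\natural=q_k^n$. By (11),
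$$t_k^n=\sum_\alpha\Big(\int\zeta^nd\mu_{k,\alpha}\Big)(\psi_\alpha\circ b)(\varphi_\alpha\circ b),\tag{15}$$
locally uniformly on $\mathbb D$.

Let $\Phi_{k,\alpha}$ be the operator associated with the sequence whose $k$-th entry is $\varphi_\alpha\circ b$ and whose other entries are $0$. Define $\Psi_{k,\alpha}$ in the same way from $\psi_\alpha\circ b$. By (10) and Lemma 5.1(a), finite linear combinations of either family with coefficients of modulus at most $1$ are uniformly bounded.

On $Z_M$, only the indices $k\le M$ and the Taylor coefficients of order less than $M$ matter. These coefficients are absolutely summable over $\alpha$, by (10) and Cauchy's formula. So both families are admissible, and (15) gives
$$T^nx=\sum_{k,\alpha}\Big(\int\zeta^nd\mu_{k,\alpha}\Big)\Psi_{k,\alpha}\Phi_{k,\alpha}x\qquad(x\in Z_M,\ n\ge0).$$
Lemma 4.1 and density give $T^n=QU^nJ$ for all $n\ge0$, where $U$ acts on $L^p(\Omega;Z)$ by a measure-preserving map.

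*Consequence for Theorem MR.* Extend $T$ to $X$ as described above. It has a loose dilation on an $L^p$-space, so by (Tr) it is $p$-completely polynomially bounded. It is polynomially bounded and $1-\mathbb D\subset\Sigma_{\pi/2}$, so $I-T$ has a bounded $H^\infty(\Sigma_\nu)$ calculus for every $\nu>\pi/2$. Thus this Ritt operator satisfies conditions 2–5 with "R-Ritt" deleted, and it fails condition 1. ∎
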